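# Direct Superconformal Completion of Auxiliary Vector Modified Polynomial $f(R)$ Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present an off-shell $\mathcal N=1$ supersymmetrization of $f(R\pm A^\mu A_\mu+\beta\nabla^\mu A_\mu)$ gravity in its higher-curvature formulation. The action is given in closed form, and it can be chosen polynomial in the multiplets whenever $f$ is a polynomial. The construction has two steps. A real multiplet containing $A_\mu$ first deforms the chiral curvature multiplet. An unconstrained complex multiplet then generates the higher powers of the curvature without the ghost of the usual $R^n$ invariants. The theory is exactly dual to two-derivative supergravity with two chiral multiplets and a positive Kähler metric. For polynomials with non-negative coefficients, one value of the stabilizing coupling removes all transverse tachyons throughout inflation, for every $\alpha>0$ and without a slow-roll approximation. For $\alpha\neq1$ we also give a stable completion whose dual contains only the conformon and the inflaton multiplets.

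## I. Introduction

Measurements of the cosmic microwave background favor inflationary potentials that flatten at large field values [1], such as those of the Starobinsky model [2] and the $\alpha$-attractors [3]. Ozkan, Pang and Tsujikawa [4] gave the parameter $\alpha$ a gravitational origin through the theory

$$e^{-1}\mathcal L=\tfrac12 f(\widetilde R),\qquad \widetilde R=R+\eta A^\mu A_\mu+\beta\nabla^\mu A_\mu ,\tag{1}$$

where $M_{pl}=1$ and $\eta=1$. We also allow $\eta=-1$, as in geometries with vector distortion [5]. When $f''\ne0$, an equivalent Lagrangian is

$$e^{-1}\mathcal L=\tfrac12\big[f'(q)(\widetilde R-q)+f(q)\big].\tag{2}$$

Eliminating $A_\mu$ and passing to the Einstein frame gives a canonical scalar $\phi$ with

$$f'(q)=e^{a\phi},\qquad V=\frac{q^2\kappa(q)}{f'(q)^2},\qquad \kappa\equiv\frac{qf'-f}{2q^2},\qquad a\equiv\sqrt{\frac2{3\alpha}},\qquad \alpha=1+\frac{\eta\beta^2}6 .\tag{3}$$

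The two signs of $\eta$ cover all $\alpha>0$. The choice $f=q+m^{2(1-n)}q^n$ gives the $R^n-\phi^p$ interpolating models,

$$V=\frac{(n-1)m^2}{2n^{p}}\,e^{-2a\phi}\big(e^{a\phi}-1\big)^{p},\qquad p=\frac n{n-1}.\tag{4}$$

Boran, Kahya, Ozdemir, Ozkan and Zorba [6] embedded the potential (4) in supergravity with a conformon, an inflaton and a Goldstino multiplet, following [7]. Neither $\widetilde R^n$ nor the vector of (1) appears in their actions. They posed three problems: to supersymmetrize (1) directly, to dispense with the Goldstino multiplet, and to remove the bound $\alpha>1/3$ of their non-canonical model. In the scalar-tensor formulation, the last two can be treated with the methods of [8] and [9].

The first problem is difficult even without the vector. The $R+R^2$ supergravity is dual to a healthy theory of two chiral multiplets, but the standard $R^n$ invariants with $n\geq3$ introduce a ghost multiplet [10–12]. The known ways around this each have a cost:

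- A nilpotency constraint makes supersymmetry nonlinear [11].
- Extra kinetic terms lead to additional propagating multiplets [13].
- Gauging the ghost away also removes the $R^n$ terms [14].
- The invariants of [15] are dual to theories with higher-derivative matter couplings.
- Purely chiral actions [16] do not give stable plateau inflation [8, 17].

Recently, Antoniadis, Markou and Nanopoulos [18] constructed an $f(R)$ supergravity with a third chiral multiplet $X$, which they treat as auxiliary around $C=0$. Their cubic model has

$$K=-3\log\big[T+\bar T-|C|^2\big(1+b(X+\bar X)\big)\big],\qquad\text{so that}\qquad \det K_{i\bar j}=-27b^2|C|^2e^{4K/3}.\tag{5}$$

This metric is degenerate on the inflationary trajectory $C=0$ and has a negative eigenvalue arbitrarily close to it. For $\alpha\ne1$, the closest work is that of Cecotti and Kallosh [19]. They dualized $\alpha$-attractors to $R^2$ supergravity coupled to at least one chiral matter multiplet, and their actions are not of the form (1).

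In this paper, we supersymmetrize (1) itself. Supersymmetry is linearly realized, $A_\mu$ is an independent off-shell field, and the number of propagating fields is that of $R+R^2$ supergravity for every $f$. The Kähler metric is non-degenerate and positive on and around the trajectory, which improves on (5) already at $\beta=0$. In Section II we construct the action, derive its bosonic sector and its dual, and prove positivity and stability. We then give a second model that answers all three problems of [6] at once for $\alpha\ne1$. Section III contains our conclusions.

## II. Direct Superconformal Completion of $R^n-\phi^p$ Interpolating Inflationary Models

We use the superconformal tensor calculus [20], with a chiral compensator $X^0$ of Weyl weight one and $U(1)$ gauge field $\mathcal A_\mu$. The bosonic parts of the invariant densities are normalized as

$$[N]_D=-\tfrac16NR-N_{I\bar J}D_\mu X^ID^\mu\bar X^{\bar J}+N_{I\bar J}F^I\bar F^{\bar J},\qquad [\mathcal W]_F=\mathcal W_IF^I+\text{c.c.}\tag{6}$$

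Standard supergravity has $N=-3|X^0|^2e^{-K/3}$ and $\mathcal W=(X^0)^3W$.

The chiral projector $\Sigma$ is the local version of $-\frac14\bar D^2$. It maps a multiplet $U$ with the weights of $\bar X^0$ to a chiral multiplet of weight two. For chiral $\Lambda$ of weight one, it satisfies [10, 20]

$$[\Lambda\,\Sigma(U)]_F=[\Lambda U+\bar\Lambda\bar U]_D\tag{7}$$

up to a total derivative. The bosonic components of products and of $\Sigma$ are the rigid ones with superconformal derivatives. In particular, $\Box\to D^\mu D_\mu-R/6$ on a scalar of weight one.

We assume that $f$ is real analytic on an interval where

$$f'>0,\qquad f''>0,\qquad\kappa>0 .\tag{8}$$

These are the usual conditions for a healthy $f(R)$ theory with a positive potential. We need two preliminary results.

**1. The modified curvature multiplet.** Let $Y$ be an unconstrained real multiplet of weight zero, and define the weight-zero chiral multiplet

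$$\widetilde{\mathcal R}=-\frac{6}{(X^0)^2}\,\Sigma\big(\bar X^0h(Y)\big),\qquad h(Y)=1+\tfrac13\big(i\beta Y+\eta Y^2\big).\tag{9}$$

We fix the scalar of $X^0$ to one and set the dilatation gauge field to zero. In the chiral basis, the bosonic parts of the multiplets are

$$\begin{aligned}\bar X^0&=1+\bar\theta^2\bar F^0+2\theta\sigma^\mu\bar\theta\,\mathcal A_\mu+\theta^2\bar\theta^2\big(i\nabla\!\cdot\!\mathcal A-\mathcal A^2-\tfrac16R\big),\\ Y&=C+\theta^2M+\bar\theta^2\bar M+\theta\sigma^\mu\bar\theta\,B_\mu+\tfrac12\theta^2\bar\theta^2\big(D+i\nabla\!\cdot\! A\big).\end{aligned}\tag{10}$$

Here $B_\mu=A_\mu-i\partial_\mu C$, and the real field $D$ absorbs a term $\Box C$. The projector extracts the coefficient of $\bar\theta^2$. Using $\theta\sigma^\mu\bar\theta\,\theta\sigma^\nu\bar\theta=-\frac12\theta^2\bar\theta^2g^{\mu\nu}$, we find

$$\Sigma(\bar X^0h)=h\bar F^0+h'\bar M+\theta^2\big(h'M\bar F^0+h''|M|^2-\tfrac16\mathcal F\big),\tag{11}$$

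$$\mathcal F=h\,\big(R+6\mathcal A^2-6i\nabla\!\cdot\!\mathcal A\big)-3h'\big(D+i\nabla\!\cdot\! A-2B\!\cdot\!\mathcal A\big)+\tfrac32h''B^2 ,\tag{12}$$

where $h$ and its derivatives are evaluated at $C$. Since $h(-C)=\overline{h(C)}$, the reflection

$$(C,D,\mathcal A_\mu)\to-(C,D,\mathcal A_\mu),\qquad M\to-\bar M,\qquad F^0\to\bar F^0\tag{13}$$

conjugates both components of (11). At its fixed points,

$$\mathcal F=R+\eta A^\mu A_\mu+\beta\nabla^\mu A_\mu=\widetilde R .\tag{14}$$

**2. Log-concavity of the potential.** Consider a finite sum

$$f(q)=q+\sum_{n>1}c_nq^n,\qquad c_n\ge0\ \text{ and not all zero}.\tag{15}$$

It obeys (8) for all $q>0$, which corresponds to all $\phi>0$. Let $\lambda=V'/V$ and $\bar n=qf'/f$, where primes on $V$ and $\lambda$ denote $\phi$-derivatives. Differentiating (3) gives

$$\lambda=a\Big(\frac1{\bar n-1}-1\Big).\tag{16}$$

Now $\bar n>1$ is the mean of $n$ with weights $c_nq^n/f$, where $c_1=1$. The derivative $q\,d\bar n/dq$ is the corresponding variance, which is positive. Hence

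$$\lambda'<0,\qquad \lambda>-a\qquad\text{for all }\phi>0 .\tag{17}$$

**The first model.** Let $Z$ be an unconstrained complex multiplet of weight zero, and define

$$Q=\frac{\Sigma(\bar X^0Z)}{(X^0)^2}.\tag{18}$$

Our action is

$$\boxed{\;e^{-1}\mathcal L=\tfrac14\big[(X^0)^3f'(Q)\,\widetilde{\mathcal R}\big]_F-\big[\,|X^0|^2\big(k|Z|^2+\zeta k^2|Z|^4\big)\big]_D\;}\tag{19}$$

The coupling $\zeta\geq0$ plays the role of the quartic stabilizer of [21]. The function $k$ is

$$k=|g_1(Q)|^2\,\mathrm{Re}\,g_2(Q),\qquad g_1^2g_2=\kappa,\tag{20}$$

where $g_1$ and $g_2$ are holomorphic and are real on the interval (8).

Our default choice is $g_2=1$, that is, $k=|\kappa(Q)|$. The choice $g_1=1$ makes (19) polynomial in $Y$, $Z$, $Q$ and $\widetilde{\mathcal R}$ for every polynomial $f$ with $f(0)=0$. For the models (4), the default is already polynomial for even $n$, and $g_2=Q$ is polynomial for odd $n$. Every choice satisfies

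$$\partial_Q\partial_{\bar Q}\log k=-\frac{|g_2'|^2}{4(\mathrm{Re}\,g_2)^2}\le0 .\tag{21}$$

**The bosonic sector.** *The theory (1) is a consistent truncation of (19).*

The action is invariant under the rigid transformation $X^0\to e^{i\tau}X^0$, $Z\to e^{3i\tau}Z$, which leaves $Q$ fixed. In our gauge, this is accompanied by a $U(1)$ rotation that multiplies $\theta^2$ components by $e^{3i\tau}$ and $\bar\theta^2$ components by $e^{-3i\tau}$. Fermions and charged fields cannot appear linearly in the action, so we may set them to zero. This leaves

$$F^0=M=0,\qquad Z=\bar\theta^2q,\qquad Q=q,\qquad\widetilde{\mathcal R}=\theta^2\mathcal F,$$

with $q$ complex. Since $|Z|^2=\theta^2\bar\theta^2|q|^2$ and $|Z|^4=0$, the Lagrangian becomes

$$e^{-1}\mathcal L=\tfrac12\mathrm{Re}\big[f'(q)\mathcal F\big]-k(q,\bar q)\,|q|^2 .\tag{22}$$

This is invariant under (13) combined with $q\to\bar q$. We may therefore also set $C=D=\mathcal A_\mu=\mathrm{Im}\,q=0$. By (14) and (20), what remains is $\frac12f'(q)\widetilde R-q^2\kappa(q)$, which is exactly (2). The equation for $q$ gives $q=\widetilde R$ and returns $\frac12f(\widetilde R)$. Thus every solution of (1) with $\widetilde R$ in the interval (8) solves the full supergravity equations.

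**The dual theory.** *The action (19), including its fermions, is classically equivalent to two-derivative supergravity with two chiral multiplets.*

We perform a Legendre transformation at the level of multiplets, in the manner of [10, 22]. Treat $Q$ as independent and add

$$\big[(X^0)^3SQ-X^0S\,\Sigma(\bar X^0Z)\big]_F ,$$

with $S$ chiral. The equation for $S$ restores (18), and the equation for $Q$ then determines $S$. The theory is therefore unchanged. Write $T=f'(Q)=t+is$. The identity (7) turns the action into

$$e^{-1}\mathcal L=-\Big[|X^0|^2\Big(3\,\mathrm{Re}\big(Th(Y)\big)+SZ+\bar S\bar Z+k|Z|^2+\zeta k^2|Z|^4\Big)\Big]_D+\big[(X^0)^3SQ\big]_F .\tag{23}$$

The unconstrained multiplets $Y$ and $Z$ now appear without derivatives. With $x=k|Z|^2$, their equations are

$$Y=\frac{\eta\beta s}{2t},\qquad \bar S=-kZ(1+2\zeta x).\tag{24}$$

For $t>0$ and $k>0$ these have a unique smooth solution, because $x(1+2\zeta x)^2$ has a positive derivative for $x\ge0$ and is unbounded. Substituting the solution gives

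$$K=-3\log\Omega,\qquad\Omega=\Omega_0-\tfrac13P,\qquad W=SQ,\tag{25}$$

where

$$\Omega_0=t-\frac{(\alpha-1)s^2}{2t},\qquad P=x+3\zeta x^2,\qquad y\equiv\frac{|S|^2}{k}=x(1+2\zeta x)^2 .\tag{26}$$

This proves the equivalence. For small $S$ we have $P=y-\zeta y^2+O(y^3)$.

The function $\Omega_0$ also occurs in the special $\alpha$-attractors, Eq. (5.6) of [19]. Here it results from eliminating the multiplet of $A_\mu$. Shaping the potential through the Goldstino metric is familiar from [23] and is also used in [18].

The form (23) shows how the usual ghost is avoided. Suppose we imposed $Z=\overline{\widetilde{\mathcal R}}$ in (19) before varying. For $h=1$ this gives an action of the type studied in [10–12]. The multiplet $Z$ is then antichiral, so $SZ+\bar S\bar Z$ becomes an off-diagonal kinetic term with no $|S|^2$ partner, and the kinetic matrix is indefinite. When $Z$ is unconstrained, the same term is algebraic and produces the positive kinetic term $|S|^2/k$. For quadratic $f$ and $\zeta=0$, the relation $Z=\overline{\widetilde{\mathcal R}}$ is the field equation of $Z$, so at $\beta=0$ we recover the $R+R^2$ supergravity of [10].

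**Absence of ghosts.** *For every $\alpha>0$, the Kähler metric is positive definite in a neighborhood of the trajectory $S=\mathrm{Im}\,Q=0$. For $\alpha\geq1$, it is positive definite on the whole domain $t>0$, $k>0$, $\Omega>0$, $f''(Q)\ne0$.*

We use $T$ and $S$ as local coordinates. On the trajectory,

$$K_{T\bar T}=\frac{3\alpha}{4t^2},\qquad K_{S\bar S}=\frac1{\kappa t},\qquad K_{T\bar S}=0,\tag{27}$$

which proves the first statement.

For the second, let $v$ be a holomorphic tangent vector. Then

$$K_{i\bar j}v^i\bar v^{\bar j}=\frac{3|\partial_v\Omega|^2}{\Omega^2}+\frac{3(\alpha-1)|T|^2}{4t^3\Omega}|v^T|^2+\frac{\partial_v\bar\partial_vP}{\Omega}.\tag{28}$$

For $S\neq0$, set $\ell=\log y$. From (26) we find $P_\ell=x(1+2\zeta x)$, so $P_\ell>0$ and $P_{\ell\ell}>0$. By (21),

$$\partial_v\bar\partial_vP=P_{\ell\ell}|\partial_v\ell|^2-P_\ell\,\partial_v\bar\partial_v\log k\ \ge\ 0 .$$

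All three terms in (28) are therefore non-negative.

Suppose their sum vanishes. Then $\partial_v\ell=0$ and $\partial_v\Omega=0$, so $\partial_v\Omega_0=0$. Since $\mathrm{Re}\,\partial_T\Omega_0\geq\frac12$, this forces $v^T=0$, and $\partial_v\ell=0$ then forces $v^S=0$. At $S=0$ we have $\partial_vP=0$ and $\partial_v\bar\partial_vP=|v^S|^2/k$, and the same conclusion follows.

**Stability.** We now compute the masses of the three transverse scalars on a spatially flat cosmological solution. The two symmetries used above forbid their linear mixing with the inflaton and the metric.

Set $T=e^{a(\phi+i\chi)}$. Then $\Omega_0=e^{a\phi}\cos(a\chi)\,[1-\frac12(\alpha-1)\tan^2(a\chi)]$, and

$$K_0\equiv-3\log\Omega_0=-3a\phi+\chi^2-\tfrac16\mathcal K\chi^4+O(\chi^6),\qquad \mathcal K=\frac1{\alpha^2}-\frac2{3\alpha}-1\ \ge-\frac{10}9 .\tag{29}$$

The constant $\mathcal K$ is the curvature of the surface $S=0$ along the trajectory, in agreement with Eq. (5.8) of [19]. To second order in $\chi$, the kinetic term on this surface is $-\frac12(1-\mathcal K\chi^2)(\partial\phi)^2-\frac12(\partial\chi)^2$.

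The potential at $S=0$ is

$$V_0=\frac{k|Q|^2}{\Omega_0^2}=|V(\phi+i\chi)|\,\cos(\arg g_2)\,\frac{|T|^2}{\Omega_0^2}=V\Big[1+\tfrac12\big(\tfrac43-\lambda'-\gamma^2\big)\chi^2+O(\chi^4)\Big],\tag{30}$$

where $V(\phi+i\chi)$ is the analytic continuation of (3) and $\gamma=\partial_\phi\log g_2$.

For the dependence on $S$, let $G=1/(k\Omega_0)$, $w=G|S|^2$ and $c=\frac16-\zeta\Omega_0$. Then $K=K_0+w+cw^2+O(w^3)$. To the order needed,

$$D_SW=Q(1+w),\qquad K_{S\bar S}=G(1+4cw),\qquad D_TW-\frac{K_{T\bar S}}{K_{S\bar S}}D_SW=SQ\,\partial_T\log V_0 .$$

The potential $e^K(|DW|^2-3|W|^2)$ is therefore

$$V_0\Big[1+w\Big(-4c+\frac{|\partial_T\log V_0|^2}{\partial_T\partial_{\bar T}K_0}\Big)+O(w^2)\Big].\tag{31}$$

On the trajectory, the last fraction equals $\lambda^2/2$. The kinetic terms quadratic in $\hat S=\sqrt G\,S$ are

$$-|\partial\hat S|^2-|\hat S|^2\,(\partial_T\partial_{\bar T}\log G)\,|\partial T|^2=-|\partial\hat S|^2-\big(\tfrac16+\tfrac14\gamma^2\big)|\hat S|^2(\partial\phi)^2 ,$$

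where we used (21) and (27). Collecting terms, the canonical fields $\chi$ and $\hat S$ have the exact masses

$$\begin{aligned}m_\chi^2&=\big(\tfrac43-\lambda'-\gamma^2\big)V+\mathcal K\dot\phi^2,\\ m_S^2&=\big(4\zeta e^{a\phi}-\tfrac23+\tfrac12\lambda^2\big)V-\big(\tfrac16+\tfrac14\gamma^2\big)\dot\phi^2 .\end{aligned}\tag{32}$$

For $\gamma=\dot\phi=0$ these have the form known for $\alpha=1$ [3, 19]. The velocity terms are those responsible for geometrical destabilization in other models [24].

Now take any $f$ in the class (15), the default choice of $k$, for which $\gamma=0$, and $\zeta\ge\frac12$. With $\epsilon_H=-\dot H/H^2$, the Friedmann equations give $V=(3-\epsilon_H)H^2$ and $\dot\phi^2=2\epsilon_HH^2$. Using (17), (29) and $e^{a\phi}>1$, we obtain

$$\boxed{\;m_\chi^2\ge\big(4-\tfrac{32}9\epsilon_H\big)H^2,\qquad m_S^2\ge\big(4-\tfrac53\epsilon_H\big)H^2\;}\tag{33}$$

*for all $\alpha>0$ and all $\phi>0$.* Both masses are positive throughout accelerated expansion, $\epsilon_H<1$. Neither the bounds nor the required value of $\zeta$ depend on $\alpha$, on the degree of $f$ or on its coefficients.

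For the polynomial version of (4) with odd $n$ and $g_2=Q$, one has instead

$$-\lambda'-\gamma^2=\frac{a^2t\,[\,n(n-1)-t\,]}{(n-1)^2(t-1)^2}.$$

The maximum of $V$ lies at $t=2(n-1)/(n-2)<n(n-1)$. Between the vacuum and this maximum, the velocity-independent parts of both masses in (32) therefore still exceed $\frac43V$.

**The second model.** For $f$ in the class (15) and $\alpha\neq1$, we can dispense with $Z$. Add $\frac13\xi Y^4$ to $h$ in (9), which leaves (11)–(14) valid, and consider

$$e^{-1}\mathcal L=\big[(X^0)^3\,\mathcal G(\widetilde{\mathcal R})\big]_F,\qquad \mathcal G(\widetilde{\mathcal R})=\operatorname*{ext}_T\Big(\tfrac14T\widetilde{\mathcal R}+W(T)\Big).\tag{34}$$

This is the chiral action of [16], built from our modified curvature multiplet. We fix $W$ by the flow equation of Ferrara and Roest [8]:

$$W=T^{3/2}u\big(a^{-1}\log T\big),\qquad u'=\sqrt{\tfrac12(V+3u^2)},\qquad u(0)=0 .\tag{35}$$

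The right-hand side of the flow equation is globally Lipschitz in $u$. There is thus a unique solution for all $\phi\geq0$, and it is positive and analytic for $\phi>0$.

We first check that $\mathcal G$ exists. Differentiating (35) gives $u''=\frac32u+\lambda V/(4u')$. Since $\lambda>-a$ and $V\le2u'^2$, we have $u''>-au'/2$. Hence

$$t^{1/2}W_{TT}=\tfrac34u+\frac{2u'}a+\frac{u''}{a^2}>0 .$$

The Legendre transform is therefore non-degenerate, and $\mathcal G$ is holomorphic around the whole trajectory.

Next we find the bosonic sector. Keep $T$ as an independent chiral multiplet and extend (13) by conjugating its components. At the fixed points, $T=t$, $F^0$ and $F^T$ are real, and $M=i\mu$ is imaginary. Equation (11) gives

$$e^{-1}\mathcal L=\tfrac12t\widetilde R-3F^0(F^T+tF^0)-\beta\mu F^T-2\eta t\mu^2+6F^0W+2F^TW_T .$$

Eliminating $\mu$, $F^0$ and $F^T$ leaves

$$e^{-1}\mathcal L=\tfrac12t\widetilde R-\frac{(2tW_T-3W)^2}{3\alpha t}+\frac{3W^2}t=\tfrac12t\widetilde R-t^2\big(2u'^2-3u^2\big)=\tfrac12t\widetilde R-t^2V .\tag{36}$$

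With $t=f'(q)$ this is (2), so (34) is also a direct supersymmetrization of (1).

To obtain the dual, we use (7) and eliminate $Y$, which is possible near $s=0$ by the implicit function theorem. The result is standard supergravity with the single multiplet $T$, superpotential $W$ and $K=-3\log\Omega_0$. The function $\Omega_0$ acquires the term $\xi\beta^4s^4/(48t^3)+O(s^6)$. The expansion in (29) therefore holds with

$$\mathcal K=\frac1{\alpha^2}-\frac2{3\alpha}-1+\frac{6\xi(\alpha-1)^2}{\alpha^2},\tag{37}$$

and the metric is positive near the trajectory. Since $\alpha\ne1$, we can choose $\xi$ so that $\mathcal K\geq\frac23$.

It remains to prove stability. A Kähler transformation removes $-3a\phi$ from $K$ and $T^{3/2}$ from $W$. The Kähler potential is then even in $\chi$ and vanishes at $\chi=0$, and the superpotential is real there. For such models, Eq. (10) of [8] gives the average of the two eigenvalues of the Hessian of the potential as

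$$2u^2+2\mathcal Ku'^2+\frac{V'^2}{4u'^2}+\frac{2uV'}{u'} .$$

One eigenvalue is $V''$. Using $2u'^2=V+3u^2$ and adding the velocity term as in (32), we get

$$m_\chi^2=6\mathcal KH^2+(6\mathcal K+4)u^2-\lambda'V+\frac{uV'}{u'}\Big(4-\frac{3\lambda u}{2u'}\Big).\tag{38}$$

In [8], stability beyond slow roll is left to a case-by-case check. For the class (15) it can be proved. The function $\rho=2u'-\lambda u$ obeys

$$\rho'=\frac{3u}{2u'}\rho-\lambda'u\ \ge\ \frac{3u}{2u'}\rho ,$$

by (17). Near $\phi=0$ we have $V\propto\phi^{p}$, with $p$ set by the lowest nonlinear power in $f$. It follows that $\lambda u/u'\to2p/(p+2)<2$. Thus $\rho$ starts positive and stays positive, and the last bracket in (38) exceeds one. We conclude that

$$m_\chi^2\ge6\mathcal KH^2\ge4H^2\qquad\text{wherever }V'\ge0 .\tag{39}$$

This covers the entire branch on which the inflaton rolls towards the vacuum.

**Phenomenology.** In both models the truncation is exact and the transverse fluctuations decouple at linear order. The spectral index and the tensor-to-scalar ratio are therefore those of the bosonic theory, computed in [4, 6]. In the non-canonical model of [6], the stabilizing coupling had to grow with $\alpha$. In (19), the single value $\zeta=\frac12$ covers all the parameter ranges considered there, as well as $\alpha\le\frac13$.

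The first model also applies to polynomials with negative coefficients, wherever (8) holds. For $\gamma=0$, $\zeta\geq\frac12$ and $f'\geq1$, Eq. (32) gives squared masses of at least $4H^2$, up to slow-roll corrections.

The two models differ in the gravitino mass. It vanishes along the trajectory of the first model. In the second it equals $u$, which grows at least as fast as $e^{\sqrt{3/2}\,\phi}$ and can reach the Planck scale for $\phi\gtrsim10$ [8]. The first model is therefore preferable for large field excursions.

## III. Conclusions

We have constructed the direct supersymmetrization of the auxiliary vector modified $f(R)$ theories that was left open in [6]. The action (19) keeps the $\widetilde R^n$ terms and linear supersymmetry, and it has an exact two-derivative dual without ghosts. For polynomials with non-negative coefficients, its stability bounds are uniform in $\alpha$ and $f$. The action (34) gives a stable direct completion for $\alpha\neq1$ with a single propagating chiral multiplet.

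These results are consistent with the obstructions found in [10, 14, 19], because we have enlarged the off-shell field content by unconstrained multiplets. They are classical, and the stability statements concern linear fluctuations. If $f''(0)=0$, as in (4) with $n>2$, the duality degenerates at the endpoint $\phi=0$, just as it does in the bosonic theory, and we make no claim at that point. For a polynomial with a positive $\widetilde R^2$ term, the endpoint is a regular supersymmetric Minkowski vacuum of (19).

For $\alpha<1$ we proved positivity of the metric only near the trajectory. It would be interesting to know whether another choice of $h(Y)$ makes it global, and whether the construction extends to new minimal supergravity.
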